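\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt, totalheight=620pt]{geometry}
\newcommand{\g}{\mathbf{g}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\el}{\mathbf{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proof}{\noindent\mbox{\bf Proof: }}
\newcommand{\qed}{\mbox{}\hfill\mbox{$\square$}\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{Two conjectures of Kac on the representations of\\ integrable Lie algebras}
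\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\g$ be a complex Lie algebra generated by its ad-locally finite elements. In 1985 V.~G.~Kac associated to $\g$ a group $G$, and conjectured that every differentiable $G$-module comes from an integrable $\g$-module. We disprove this conjecture for the Lie algebras of polynomial vector fields on $\C^n$ which are divergence free, of constant divergence, or Hamiltonian, for every $n\geq 2$. The counterexample is a representation of the whole group of polynomial automorphisms, which is rational on every algebraic subgroup. It is obtained from the homotopy invariance of $K_2$. As a consequence, this ind-group has no filtration by seminormal varieties.

We show that the conjecture also fails for the current algebra of any simple Lie algebra on any affine variety of dimension at least two. On the affine line it holds if and only if the simple Lie algebra has rank at least two. Finally, we disprove the conjecture of Kac that the integrability of a module can be tested on generators.
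\end{abstract}

\section*{Introduction}
A finite-dimensional representation of a Lie group can be differentiated as soon as its restrictions to the one-parameter subgroups can be differentiated. For many infinite-dimensional groups the one-parameter subgroups are all the structure which is given at the start. This is the case for the Kac-Moody groups of \cite{PK}, and more generally for the groups which V.~G.~Kac attached in \cite{K1} to the {\it integrable} Lie algebras, i.e., to the Lie algebras generated by their ad-locally finite elements. Besides the Kac-Moody algebras, the basic examples are the current algebras and certain Lie algebras of polynomial vector fields.

Chapter 1 of \cite{K1} contains two conjectures on this construction. The first says that a module is integrable if a generating set of ad-locally finite elements acts locally finitely. The second says that a representation of the group, which is locally finite and analytic along the one-parameter subgroups, comes from a representation of the Lie algebra. It would identify the integrable modules of the Lie algebra with the differentiable modules of the group. In this paper we show that both conjectures are false. Most of our work concerns the second, for which we obtain:
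\begin{itemize}
\item For the Lie algebra generated by the locally finite vector fields on $\C^n$ it holds only if $n\leq 1$. For $n\geq 2$ it fails also for the simple Lie algebras of divergence free and of Hamiltonian vector fields (Theorem \ref{vf}).
\item Let $\s$ be a finite-dimensional simple Lie algebra. The conjecture fails for $\s\otimes\C[Y]$ for every irreducible affine variety $Y$ of dimension at least two (Theorem \ref{cur}). For $\s\otimes\C[t]$ it holds if and only if $\s\not\cong sl_2$ (Theorem \ref{line}).
\end{itemize}

The closest earlier results known to us rest on presentations of groups as amalgamated products. L.~Makar-Limanov \cite{ML} identified the automorphism group of the first Weyl algebra with the group of area preserving automorphisms of the plane. Yu.~Berest and G.~Wilson \cite{BW} observed that the Lie algebras of these two groups are not isomorphic. For the free algebra on two generators compare \cite{FK}. A counterexample for $n=2$ can be extracted from these observations. In the same spirit, our counterexample for $sl_2\otimes\C[t]$ is an easy consequence of a theorem of H.~Nagao. In higher dimensions A.~Belov-Kanel and M.~Kontsevich \cite{BK} identified the corresponding {\it tame} subgroups. This does not suffice for the conjecture, which involves all locally finite vector fields. Our construction uses no information on generators or relations of the automorphism group.\vspace*{1ex}

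In Section \ref{Coc} we start with the cocycle $\tr(g^{-1}dg\wedge dh\,h^{-1})$, which is known from the Polyakov-Wiegmann formula \cite{PW} and, for Jacobian matrices, from the theory of chiral differential operators \cite{GMS}. For its Lie algebra versions see \cite{Ka} and \cite{La}. Algebraic K-theory shows that over a polynomial ring this cocycle is a coboundary on the abstract group. Over a field it is a coboundary modulo logarithmic forms. From the bounding cochain we build a representation. In Sections \ref{VF} and \ref{Cur} we show that this representation is differentiable. If it came from the Lie algebra, then the Lie algebra cocycle would be a coboundary too, and it is not.

The same cochain gives a function on the ind-group of automorphisms of $\C^n$, which is regular on every smooth family of automorphisms without being regular. We deduce that this ind-group has no filtration by seminormal varieties. This may be compared with I.~R.~Shafarevich's smoothness theorem for ind-groups \cite{Sh}, which uses a formal notion of smoothness, and with the fact that the affine Grassmannian is not a union of smooth varieties \cite{FGT}, although its Schubert varieties are normal.

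In Section \ref{First} we give a short counterexample to the first conjecture, in which the Lie algebra is simple and finitely generated. We do not decide the first conjecture for the Lie algebras of vector fields, nor the second for current algebras on curves other than the line.

\tableofcontents

\section{Preliminaries}\label{Pre}
All vector spaces, algebras, and varieties are defined over $\C$. Varieties are reduced.

\subsection*{Integrable Lie algebras and their groups}
We recall the definitions of \cite{K1}. An endomorphism $x$ of a vector space is {\it locally finite} if every vector lies in a finite-dimensional $x$-invariant subspace. In this case $\exp x$ is defined.

For a Lie algebra $\g$ denote by $F_\g$ the set of elements $x\in\g$ for which $\ad x$ is locally finite. The Lie algebra is {\it integrable} if it is generated by $F_\g$. Then it is even spanned by $F_\g$: For $x\in F_\g$ the span of $F_\g$ is invariant under the automorphisms $\exp(t\ad x)$, hence under $\ad x$. A $\g$-module is {\it integrable} if every element of $F_\g$ acts locally finitely.

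The free group on the set $F_\g$ acts on every integrable module, the generator $x$ by the exponential of the operator of $x$. Its quotient by the subgroup of elements which act trivially on all integrable modules is the {\it associated group} $G$. We write $\exp x\in G$ for the image of the generator $x$, and $\Ad$ for the action of $G$ on $\g$. We have
\begin{equation}\label{conj}
 g\,(\exp x)\,g^{-1}=\exp(\Ad(g)x)\quad\mbox{ for }\quad g\in G,\;x\in F_\g,
\end{equation}
because this holds in every integrable module, compare \cite{K2}, \S 3.8.

A $G$-module $(V,\pi)$ is {\it differentiable} if for every $x\in F_\g$ every vector lies in a finite-dimensional subspace, which is invariant under all $\pi(\exp tx)$, and on which these operators depend holomorphically on $t\in\C$. We say that it {\it comes from $\g$} if there is an integrable representation $d\pi$ of $\g$ on $V$ such that $\pi(\exp x)=\exp d\pi(x)$ for all $x\in F_\g$. In this notation the two conjectures read as follows. In both, $\g$ is an integrable Lie algebra.

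\begin{Conjecture}\label{C1} Let $V$ be a $\g$-module. If the elements of $F_\g$ which act locally finitely on $V$ generate $\g$, then $V$ is integrable.
\end{Conjecture}

\begin{Conjecture}\label{C2} Every differentiable $G$-module comes from $\g$.
\end{Conjecture}

\subsection*{The generators of the one-parameter subgroups}
Let $(V,\pi)$ be a differentiable $G$-module. For $x\in F_\g$ set
\[
 X(x):=\frac{d}{dt}\Big|_{t=0}\pi(\exp tx).
\]
This operator is locally finite, $\pi(\exp tx)=\exp tX(x)$, and $X(tx)=tX(x)$. The module comes from $\g$ if and only if $X$ extends to a homomorphism of Lie algebras $\g\to gl(V)$. From (\ref{conj}) we get
\begin{equation}\label{equiv}
 \pi(g)X(x)\pi(g)^{-1}=X(\Ad(g)x)\quad\mbox{ for }\quad g\in G,\;x\in F_\g .
\end{equation}

\begin{Lemma}\label{gen}
(a) The restriction of $X$ to a finite-dimensional subalgebra ${\bf a}\subseteq F_\g$ is a homomorphism of Lie algebras. In particular, Conjecture \ref{C2} holds if $\dim\g<\infty$.

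(b) Suppose that $\sum_i X(x_i)=0$ whenever $x_1,\ldots,x_r\in F_\g$ and $\sum_i x_i=0$. Then $V$ comes from $\g$.
\end{Lemma}

\Proof To (a): Let $a_1,\ldots,a_r$ be a base of $\bf a$, and let $\mathcal A$ be the simply connected complex Lie group of $\bf a$. By the Poincar\'e-Birkhoff-Witt theorem every integrable $\g$-module is a union of finite-dimensional $\bf a$-modules, and is therefore an $\mathcal A$-module. Since $\mathcal A$ is generated by exponentials, we get a homomorphism ${\mathcal A}\to G$ compatible with $\exp$.

Let $v\in V$. By induction on $r$, the vectors $\pi(\exp t_1a_1)\cdots\pi(\exp t_ra_r)v$ lie in a finite-dimensional subspace $W$ and depend holomorphically on $(t_1,\ldots,t_r)$. These are local coordinates at $1\in\mathcal A$. By left translation, $g\mapsto\phi(\pi(g)v)$ is holomorphic on $\mathcal A$ for every $\phi\in V^*$. If $\phi(W)=0$, this function vanishes near $1$, hence everywhere. Thus the orbit of $v$ spans a finite-dimensional holomorphic representation of $\mathcal A$. Its differential is given by $X$.

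To (b): By the assumption $X$ extends to a linear map on $\g$, and (\ref{equiv}) holds for this extension. Put $g=\exp ty$ with $y\in F_\g$ and differentiate at $t=0$. This gives $[X(y),X(x)]=X([y,x])$.
\qed

\subsection*{Some facts from algebraic K-theory}
Let $R$ be a commutative ring, and let $GL(R)$ be the union of the groups $GL_N(R)$. The elementary matrices $e_{ij}(r)$, $i\neq j$, $r\in R$, generate a perfect normal subgroup $E(R)$, and $K_1(R)=GL(R)/E(R)$. The Steinberg group $St(R)$ has generators $x_{ij}(r)$ and relations
\begin{gather*}
 x_{ij}(r)x_{ij}(r')=x_{ij}(r+r'),\qquad [x_{ij}(r),x_{jl}(r')]=x_{il}(rr')\quad(i\neq l),\\
 [x_{ij}(r),x_{kl}(r')]=1\quad(j\neq k,\;i\neq l).
\end{gather*}
The kernel of the natural map $St(R)\to E(R)$ is $K_2(R)$. We use:
\begin{itemize}
\item[(K1)] If $R$ is a field, then $E(R)=SL(R)$. The group $K_2(R)$ is generated by the symbols $\{f,g\}$, $f,g\in R^\times$, which are the commutators of lifts to $St(R)$ of the matrices ${\rm diag}(f,f^{-1},1)$ and ${\rm diag}(g,1,g^{-1})$. See \cite{Mi}, \S\S 8, 9.
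\item[(K2)] If $S$ is a regular noetherian ring, then $K_i(S)\to K_i(S[x_1,\ldots,x_n])$ is bijective for $i=1,2$. See \cite{Q}, \S 6.
\end{itemize}

\section{A representation obtained from $K_2$}\label{Coc}

\subsection{The cocycle $c$}
Let $S\subseteq R$ be commutative $\C$-algebras. Denote by $\Om^i=\Om^i_{R/S}$ the relative differential forms. For $g,h\in GL(R)$ set
\[
 c(g,h):=\tr\left(g^{-1}dg\wedge dh\,h^{-1}\right)\in\Om^2 .
\]
Note that $c(g,h)=0$ if $g$ or $h$ lies in $GL(S)$. Also $c(g,h)=0$ if $g$ and $h$ are both upper unitriangular with respect to some order of the indices. From
\begin{equation}\label{leib}
 (gh)^{-1}d(gh)=h^{-1}(g^{-1}dg)h+h^{-1}dh,\qquad d(gh)(gh)^{-1}=dg\,g^{-1}+g(dh\,h^{-1})g^{-1}
\end{equation}
we find that $c(g,h)+c(gh,k)$ and $c(h,k)+c(g,hk)$ are both equal to
\[
 c(g,h)+c(h,k)+\tr\left(g^{-1}dg\wedge h\,dk\,k^{-1}h^{-1}\right).
\]
Therefore $(g,\alpha)(h,\beta):=(gh,\,\alpha+\beta+c(g,h))$ makes $GL(R)\times\Om^2$ into a central extension of $GL(R)$.

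Each Steinberg relation involves only matrices which are upper unitriangular for a common order of the indices. Hence $x_{ij}(r)\mapsto(e_{ij}(r),0)$ defines a homomorphism from $St(R)$ to this extension. It restricts to a homomorphism $\kappa:K_2(R)\to\Om^2$. If $L\subseteq\Om^2$ is a $\C$-linear subspace containing $\kappa(K_2(R))$, then modulo $L$ the homomorphism factors through $E(R)$. Its second component is a map $\sigma:E(R)\to\Om^2/L$ with
\begin{equation}\label{sig}
 \sigma(gh)=\sigma(g)+\sigma(h)+c(g,h),\qquad \sigma(e_{ij}(r))=0 .
\end{equation}
By (\ref{sig}) the map $\sigma$ vanishes on $E(S)$, and on the upper unitriangular matrices.

\subsection{The cochain $\sigma$ for fields and for polynomial rings}

\begin{Proposition}\label{field} Let $R=K$ be a field containing $S=\C$. Let $L\subseteq\Om^2$ be the $\C$-linear span of the forms $\frac{df}{f}\wedge\frac{dg}{g}$, $f,g\in K^\times$. There is a map $\sigma:SL(K)\to\Om^2/L$ satisfying (\ref{sig}). It vanishes on the upper triangular matrices with diagonal entries in $\C$.
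\end{Proposition}

\Proof If $a,b\in GL(K)$ commute, the commutator of their lifts to the central extension is $(1,c(a,b)-c(b,a))$. Hence $\kappa(\{f,g\})=2\,\frac{df}{f}\wedge\frac{dg}{g}$, and $\sigma$ exists by (K1). A matrix as in the last statement is the product of an element of $SL(\C)=E(\C)$ and an upper unitriangular matrix.
\qed

For a $\C$-algebra $S$ put $R_S:=S[x_1,\ldots,x_n]$. Then $\Om^2_{R_S/S}=S\otimes\Om^2_{R_\C/\C}$.

\begin{Proposition}\label{poly} Let $S$ be a regular noetherian $\C$-algebra.
\begin{itemize}
\item[(a)] There is a unique map $\sigma_S:GL(R_S)\to\Om^2_{R_S/S}$ which satisfies (\ref{sig}) and vanishes on $GL(S)$.
\item[(b)] Let $S'$ be another such algebra, and let $\varphi:R_S\to R_{S'}$ be a homomorphism of $\C$-algebras with $\varphi(S)\subseteq S'$. Then $\varphi(\sigma_S(g))=\sigma_{S'}(\varphi(g))$ for all $g\in GL(R_S)$.
\end{itemize}
\end{Proposition}

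\Proof To (a): By (K2) every element of $K_2(R_S)$ is a product of generators $x_{ij}(s)$ with $s\in S$. Thus $\kappa=0$, and we obtain $\sigma$ on $E(R_S)$ with $L=0$.

Let $a\in GL(S)$. The cocycle $c$ is invariant under conjugation by $a$. Therefore $e\mapsto\sigma(a^{-1}ea)-\sigma(e)$ is a homomorphism from the perfect group $E(R_S)$ to an abelian group, and is zero.

By (K2) we have $GL(R_S)=GL(S)E(R_S)$. Evaluation at the origin shows that $GL(S)\cap E(R_S)=E(S)$. So $\sigma_S(ae):=\sigma(e)$, where $a\in GL(S)$ and $e\in E(R_S)$, is well defined. We get
\[
 \sigma_S(ae\,a'e')=\sigma\left((a'^{-1}ea')e'\right)=\sigma(e)+\sigma(e')+c(a'^{-1}ea',e'),
\]
and $c(a'^{-1}ea',e')=c(ae,a'e')$. This proves (\ref{sig}). Uniqueness holds because $GL(S)$ and the elementary matrices generate $GL(R_S)$.

To (b): The difference of the two sides is a homomorphism on $GL(R_S)$, which vanishes on these generators.
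\qed

\subsection{The module $V_N$}
Now let $S=\C$. Let either $R=K$ and $\Gamma_N:=SL_N(K)$, with $L$ and $\sigma$ as in Proposition \ref{field}, or $R=\C[x_1,\ldots,x_n]$ and $\Gamma_N:=GL_N(R)$, with $L=0$ and $\sigma=\sigma_\C$. Denote by $M_N(\Om^1)$ the $N\times N$ matrices of one-forms, and set
\[
 V_N:=\C\oplus M_N(\Om^1)\oplus\Om^2/L .
\]

\begin{Proposition} The group $\Gamma_N$ acts linearly on $V_N$ by
\begin{equation}\label{act}
 g\cdot(z,A,\alpha):=\left(z,\;gAg^{-1}+z\,dg\,g^{-1},\;\alpha+\tr(g^{-1}dg\wedge A)+z\,\sigma(g)\right).
\end{equation}
\end{Proposition}

\Proof The identity acts trivially, since $\sigma(1)=0$. By (\ref{leib}) the second components of $g\cdot(h\cdot(z,A,\alpha))$ and $(gh)\cdot(z,A,\alpha)$ agree. The third component of the former is
\begin{eqnarray*}
 &&\alpha+\tr(h^{-1}dh\wedge A)+z\sigma(h)+\tr\left(g^{-1}dg\wedge(hAh^{-1}+z\,dh\,h^{-1})\right)+z\sigma(g)\\
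 &&=\;\alpha+\tr\left((gh)^{-1}d(gh)\wedge A\right)+z\left(\sigma(g)+\sigma(h)+c(g,h)\right).
\end{eqnarray*}
Now apply (\ref{sig}).
\qed

\section{Lie algebras of polynomial vector fields}\label{VF}
In this section $R=\C[x_1,\ldots,x_n]$ with $n\geq 2$, and $\g$ is one of the following Lie algebras of derivations of $R$: the vector fields of constant divergence, the divergence free vector fields, or, for even $n$, the Hamiltonian vector fields of $dx_1\wedge dx_2+\cdots+dx_{n-1}\wedge dx_n$.

\subsection{The locally finite elements}

\begin{Proposition}\label{lf} The set $F_\g$ consists of the elements of $\g$ which act locally finitely on $R$. The Lie algebra $\g$ is integrable.
\end{Proposition}
\begin{Remark} The flow of a locally finite derivation has constant Jacobian determinants. Hence the first of the three Lie algebras is the one generated by all locally finite derivations. For $n=1$ this Lie algebra has dimension two, and Lemma \ref{gen} (a) applies.
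\end{Remark}

\Proof Let $\delta\in\g$ be locally finite on $R$, and choose a finite-dimensional $\delta$-invariant subspace $W\subseteq R$ containing the variables. Restriction embeds $\g$, equivariantly for $\delta$, into ${\rm Hom}(W,R)$. On this space $\delta$ is locally finite. So $\delta\in F_\g$.

Conversely let $\delta\in F_\g$. For $u_1,\ldots,u_n\in\g$ we have
\[
 \delta\left(\det(u_1,\ldots,u_n)\right)=\sum_i\det(u_1,\ldots,[\delta,u_i],\ldots,u_n)+({\rm div}\,\delta)\det(u_1,\ldots,u_n).
\]
Since ${\rm div}\,\delta$ is constant, these determinants lie in the subalgebra of $R$ on which $\delta$ is locally finite. Taking all but one of the $u_i$ to be coordinate vector fields, we see that this subalgebra contains all components of all elements of $\g$. The variables are among them.

The homogeneous divergence free, resp.\ Hamiltonian, vector fields with components of degree $k$ form an irreducible module for $SL_n(\C)$, resp.\ $Sp_n(\C)$. It is spanned by the conjugates of the locally nilpotent derivation $x_1^k\partial_2$. Adding the Euler field we obtain the fields of constant divergence.
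\qed

In particular $R$ is an integrable $\g$-module. We get a homomorphism $G\to\Aut(R)$, which maps $\exp\delta$ to the exponential of the derivation $\delta$.

\subsection{A differentiable module which does not come from $\g$}
For an automorphism or a derivation $\theta$ of $R$ denote by $J(\theta)$ the matrix with entry $\partial_i(\theta(x_j))$ in position $(i,j)$. For automorphisms the chain rule reads $J(\theta\eta)=J(\theta)\,\theta(J(\eta))$.

Let $\Aut(R)$ act on $V_n$ componentwise by its natural action on forms. By Proposition \ref{poly} (b) we have $\theta(g\cdot v)=\theta(g)\cdot\theta(v)$ for $g\in GL_n(R)$, $v\in V_n$. Therefore
\[
 \pi(\theta)v:=J(\theta)\cdot\theta(v)
\]
is a representation of $\Aut(R)$ on $V_n$.

An {\it algebraic family} $(\theta_a)_{a\in D}$ of automorphisms, parametrized by an affine variety $D$, is the family of specializations of a $\C[D]$-algebra automorphism of $\C[D]\otimes R$.

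\begin{Theorem}\label{vf}
\begin{itemize}
\item[(a)] Let $(\theta_a)_{a\in D}$ be an algebraic family with $D$ smooth. For every $v\in V_n$ the map $a\mapsto\pi(\theta_a)v$ is a morphism into a finite-dimensional subspace of $V_n$. In particular, $\pi$ is rational on every algebraic subgroup of $\Aut(R)$.
\item[(b)] The $G$-module $V_n$ is differentiable.
\item[(c)] It does not come from $\g$. Hence Conjecture \ref{C2} is false for $\g$.
\end{itemize}
\end{Theorem}

\Proof To (a): The algebra $S:=\C[D]$ is regular. Let $\Theta$ be the automorphism of $R_S$ which defines the family. Apply Proposition \ref{poly} (b) to the evaluation $R_S\to R$ at $a\in D$. It shows that $\sigma(J(\theta_a))$ is the value at $a$ of
\[
 \sigma_S(J(\Theta))\in\C[D]\otimes\Om^2 .
\]
The other terms of $\pi(\theta_a)v$ are obtained from $\Theta$, $J(\Theta)$, and $J(\Theta)^{-1}$ by differentiation, multiplication, and evaluation at $a$. So the map is given by an element of $\C[D]\otimes V_n$. The last statement follows because algebraic groups are smooth.

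To (b): Let $\delta\in F_\g$, and choose $W$ as in the proof of Proposition \ref{lf}. Let $D$ be the Zariski closure of $\exp(\C\delta)$ in $GL(W)$. It preserves the kernel of the surjection from the symmetric algebra of $W$ onto $R$, so it acts algebraically on $R$. The map $t\mapsto\exp t\delta\in D$ is holomorphic. Now use (a).

To (c): Suppose that $X$ extends to a representation $d\pi$ of $\g$. Differentiating (\ref{act}) we find for $u\in F_\g$
\begin{equation}\label{diff}
 d\pi(u)(z,A,\alpha)=\left(0,\;{\mathcal L}_uA+[J(u),A]+z\,dJ(u),\;{\mathcal L}_u\alpha+\tr(dJ(u)\wedge A)+z\,\tau(u)\right).
\end{equation}
Here ${\mathcal L}_u$ is the Lie derivative, and $\tau(u)\in\Om^2$ is the third component of $d\pi(u)(1,0,0)$. Both sides are linear in $u$, so (\ref{diff}) holds for all $u\in\g$. The third component of $d\pi([u,v])(1,0,0)=[d\pi(u),d\pi(v)](1,0,0)$ is
\[
 \tau([u,v])={\mathcal L}_u\tau(v)-{\mathcal L}_v\tau(u)+2\tr(dJ(u)\wedge dJ(v)).
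\]
If the components of $u$ are homogeneous of degree two, then ${\mathcal L}_u\beta$ vanishes at the origin for every form $\beta$. For two such vector fields we obtain at the origin
\begin{equation}\label{origin}
 \tau([u,v])|_0=2\tr(dJ(u)\wedge dJ(v))|_0 .
\end{equation}
Write $x=x_1$, $y=x_2$. The vector fields
\[
 u_1=x^2\partial_y,\quad v_1=y^2\partial_x,\quad u_2=x^2\partial_x-2xy\,\partial_y,\quad v_2=2xy\,\partial_x-y^2\partial_y
\]
belong to $\g$ in each of the three cases. We have
\[
 [u_1,v_1]=2x^2y\,\partial_x-2xy^2\partial_y,\qquad [u_2,v_2]=-3\,[u_1,v_1].
\]
The upper left blocks of $J(u_1)$, $J(v_1)$, $J(u_2)$, $J(v_2)$ are
\[
 \begin{pmatrix}0&2x\\0&0\end{pmatrix},\quad
 \begin{pmatrix}0&0\\2y&0\end{pmatrix},\quad
 \begin{pmatrix}2x&-2y\\0&-2x\end{pmatrix},\quad
 \begin{pmatrix}2y&0\\2x&-2y\end{pmatrix},
\]
and all other entries are zero. Hence
\[
 \tr(dJ(u_1)\wedge dJ(v_1))=4\,dx\wedge dy,\qquad \tr(dJ(u_2)\wedge dJ(v_2))=12\,dx\wedge dy .
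\]
By (\ref{origin}) we get $0=\tau(3[u_1,v_1]+[u_2,v_2])|_0=48\,dx\wedge dy$, a contradiction.
\qed

\subsection{A consequence for the ind-group of automorphisms}
Let $\Aut_d$ be the set of $\theta\in\Aut(R)$ such that $\theta$ and $\theta^{-1}$ have degree at most $d$. It is a closed subvariety of the affine space of the coefficients of $\theta$ and $\theta^{-1}$. A {\it filtration} of the ind-group $\Aut(R)$ is an increasing sequence of subsets $Y_k$, each a closed subvariety of some $\Aut_d$, such that every $\Aut_d$ lies in some $Y_k$. A complex variety is {\it seminormal} if every finite bijective morphism from a variety onto it is an isomorphism. Normal varieties are seminormal.

\begin{Corollary} For $n\geq2$ the ind-group $\Aut(\C[x_1,\ldots,x_n])$ has no filtration by seminormal varieties.
\end{Corollary}

\Proof Suppose that $(Y_k)$ is such a filtration, and set $s(\theta):=\sigma(J(\theta))$. Choose a proper surjective morphism $p:\tilde Y\to Y_k$ with $\tilde Y$ smooth. Apply Theorem \ref{vf} (a) to $v=(1,0,0)$ and to a finite affine cover of $\tilde Y$. It shows that $s\circ p$ is a morphism into a finite-dimensional subspace $U\subseteq\Om^2$. The graph of $s$ on $Y_k$ is the image of the proper morphism $(p,s\circ p)$. It is therefore closed in $Y_k\times U$, and its projection onto $Y_k$ is proper and bijective, hence an isomorphism. So $s$ is a morphism on every $Y_k$, and consequently on every $\Aut_d$.

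Let $\delta_1,\ldots,\delta_r\in F_\g$ have sum zero. The holomorphic curve $\gamma(t):=\exp t\delta_1\cdots\exp t\delta_r$ lies in some $\Aut_d$. All coefficients of $\gamma(t)$ and $\gamma(t)^{-1}$ have derivative zero at $t=0$. On $\Aut_d$ the map $s$, and with it the map $\theta\mapsto\pi(\theta)v$ for any $v\in V_n$, is polynomial in these coefficients. It follows that
\[
 \sum_iX(\delta_i)v=\frac{d}{dt}\Big|_{t=0}\pi(\gamma(t))v=0 .
\]
By Lemma \ref{gen} (b) the module $V_n$ comes from $\g$. This contradicts Theorem \ref{vf} (c).
\qed

\section{Current algebras}\label{Cur}
Let $\s$ be a finite-dimensional simple Lie algebra, with Cartan subalgebra $\h$, root spaces $\s_\alpha$, and Borel subalgebra $\h\oplus\n$. Fix an embedding $\s\subseteq sl_N$. Let $R$ be the coordinate ring of an irreducible affine variety $Y$, with field of fractions $K$. In this section $\g:=\s\otimes R\subseteq M_N(R)$.

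\subsection{The locally finite elements}

\begin{Proposition}\label{lfc} The set $F_\g$ consists of the matrices in $\g$ whose eigenvalues lie in $\C$. The Lie algebra $\g$ is integrable.
\end{Proposition}

\Proof If the eigenvalues of $x$ lie in $\C$, then $x$, and therefore $\ad x$, is annihilated by a non-zero complex polynomial. Conversely let $x\in F_\g$. Some non-zero complex polynomial in $\ad x$ annihilates $\s\otimes 1$, and by $R$-linearity all of $\g$. So the eigenvalues of $\ad x(a)$, $a\in Y$, lie in a finite set. Since the roots span $\h^*$, the semisimple parts of the $x(a)$ lie in finitely many conjugacy classes. Hence the characteristic polynomial of $x(a)$ takes finitely many values, and is constant on $Y$. Finally, the subspaces $\s_\alpha\otimes R\subseteq F_\g$ generate $\g$.
\qed

In particular $R^N$ is an integrable $\g$-module, and we get a homomorphism $G\to SL_N(R)$.

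\subsection{Varieties of dimension at least two}

\begin{Theorem}\label{cur} Let $\dim Y\geq2$. Let $V_N$ be the $SL_N(K)$-module (\ref{act}) associated to the field $K$. As a $G$-module it is differentiable, and it does not come from $\g$. Hence Conjecture \ref{C2} is false for $\g$.
\end{Theorem}

\Proof Let $x\in F_\g$. By Proposition \ref{lfc} we can write $x=kbk^{-1}$ with $k\in SL_N(K)$, and $b$ upper triangular with diagonal entries in $\C$. By Proposition \ref{field} we have $\sigma(\exp tb)=0$. The matrices $\exp(\pm tb)$ are holomorphic functions of $t$ with values in the finite-dimensional space $\C[b]$. By (\ref{act}) every orbit map $t\mapsto(\exp tb)\cdot v$ is holomorphic with values in a finite-dimensional space. The same then holds for $\exp tx=k(\exp tb)k^{-1}$. So $V_N$ is differentiable.

Suppose that $X$ extends to a representation $d\pi$ of $\g$. As in the proof of Theorem \ref{vf} (c), there is a linear map $\tau:\g\to\Om^2/L$ such that
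\[
 d\pi(x)(z,A,\alpha)=\left(0,\;[x,A]+z\,dx,\;\tr(dx\wedge A)+z\,\tau(x)\right)\quad\mbox{ for all }x\in\g .
\]
Let $h\in\h$ be a coroot, so that $\tr(h^2)\neq0$. For $f_1,f_2\in R$ the elements $f_1h$ and $f_2h$ commute. The third component of $[d\pi(f_1h),d\pi(f_2h)](1,0,0)$ is the class of $2\tr(h^2)\,df_1\wedge df_2$. Therefore $df_1\wedge df_2\in L$ for all $f_1,f_2\in R$.

Choose algebraically independent $f,g\in R$. Then $df\wedge dg\neq 0$, and $f^m\,df\wedge dg\in L$ for all $m\geq0$. On a normal projective model of $K$ choose a prime divisor along which $f$ has a pole. The model is smooth at the generic point of this divisor. The elements of $L$ have at most a simple pole there, whereas the pole orders of the forms $f^m\,df\wedge dg$ are unbounded. This is a contradiction.
\qed

\subsection{The affine line}
Let $R=\C[t]$, and set ${\bf b}:=\h\oplus(\n\otimes R)$. This subalgebra lies in $F_\g$, and it is a directed union of finite-dimensional subalgebras. Let $E$ be the subgroup of $G$ generated by the elements $\exp x$, $x\in\s_\alpha\otimes R$, $\alpha$ a root.

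\begin{Lemma}\label{tri} $F_\g=\Ad(E)\,{\bf b}$.
\end{Lemma}

\Proof Let $\Sigma$ be the simply connected algebraic group of $\s$, and $B$ the Borel subgroup with Lie algebra $\h\oplus\n$. Let $x\in F_\g$. The smallest algebraic subgroup of $\Sigma$ over $K$ whose Lie algebra contains $x$ is connected. By Proposition \ref{lfc} it is triangularizable over $K$, so it is $K$-split solvable. Such a group has a rational fixed point on every complete variety with a rational point on which it acts, \cite{Bo}, \S 15. Applying this to $\Sigma/B$ we see that $x$ is conjugate under $\Sigma(K)$ to an element of $(\h\oplus\n)\otimes K$.

Since $R$ is Euclidean, $\Sigma(K)=\Sigma(R)B(K)$, and $\Sigma(R)$ is generated by its root subgroups, \cite{St}, \S 8. Hence $x$ is conjugate under $E$ to an element of $(\h\oplus\n)\otimes R$. The values of the roots on its component in $\h\otimes R$ are eigenvalues of $\ad x$, so they lie in $\C$. Therefore this component lies in $\h$.
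\qed

\begin{Theorem}\label{line} Conjecture \ref{C2} holds for $\s\otimes\C[t]$ if and only if $\s$ has rank at least two.
\end{Theorem}

\Proof (a) Let $\s=sl_2$ with standard base $e,h,f$. By Nagao's theorem, \cite{Se}, II.1.6, the group $SL_2(\C[t])$ is the free product of $SL_2(\C)$ and $B(\C[t])$ amalgamated over $B(\C)$. Let $\lambda:\C[t]\to\C$ be a linear map with $\lambda(1)=1$. Applying $\lambda$ to the matrix entries gives a homomorphism $B(\C[t])\to B(\C)$. Together with the identity of $SL_2(\C)$ it defines a representation of $SL_2(\C[t])$, hence of $G$, on $\C^2$. It is holomorphic along $\exp(\C x)$ for $x\in\bf b$. By Lemma \ref{tri} it is differentiable.

We have $X(e\otimes r)=\lambda(r)e$ and $X(f\otimes 1)=f$. If the module comes from $\g$, then $d\pi(h\otimes t)=\lambda(t)h$. The relation $[h\otimes t,e\otimes t]=2e\otimes t^2$ then gives $\lambda(t)^2=\lambda(t^2)$. Any $\lambda$ which violates this equation is a counterexample.\vspace*{1ex}

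(b) Let the rank be at least two, and let $(V,\pi)$ be a differentiable $G$-module. By Lemma \ref{gen} (a) the map $X$ is a homomorphism of Lie algebras on $\s$, on $\bf b$, and on the analogue of $\bf b$ for every other system of positive roots. For a root $\alpha$ set
\[
 \el_\alpha:=\{\,(x,X(x))\mid x\in\s_\alpha\otimes R\,\}\;\subseteq\;\g\oplus gl(V).
\]
Set $\el_\gamma:=0$ if $\gamma\neq0$ is not a root, and $\el_0:=\sum_\alpha[\el_\alpha,\el_{-\alpha}]$. Two roots with $\alpha+\beta\neq0$ lie in a common positive system. Thus $[\el_\alpha,\el_\beta]=\el_{\alpha+\beta}$.

We claim that $[\el_\alpha,\el_{-\alpha}]$ normalizes $\el_\beta$ for every root $\beta$. For $\beta\neq\pm\alpha$ this follows from the Jacobi identity. If $\beta=\pm\alpha$, choose a root $\gamma\neq\beta$ which makes an acute angle with $\beta$. This is possible because the root system is irreducible of rank at least two. Then $\el_\beta=[\el_\gamma,\el_{\beta-\gamma}]$, and the first case applies to both factors.

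It follows that $\el:=\el_0+\sum_\alpha\el_\alpha$ is the Lie algebra generated by the $\el_\alpha$, and that it is perfect. The projection $\el\to\g$ is surjective. It maps $\el_\alpha$ bijectively onto $\s_\alpha\otimes R$, and $\el_0$ into $\h\otimes R$. So its kernel $\bf z$ lies in $\el_0$, and $[{\bf z},\el_\alpha]\subseteq{\bf z}\cap\el_\alpha=0$. Hence $\el$ is a perfect central extension of $\g$. By \cite{Ka} the kernel of the universal central extension of $\s\otimes R$ is $\Om^1_{R/\C}/dR$, which is zero for $R=\C[t]$. Therefore ${\bf z}=0$, and $\el$ is the graph of a representation $d\pi$ of $\g$.

The maps $d\pi$ and $X$ agree on all $\s_\alpha\otimes R$, hence on $\s$, hence on $\bf b$. For $x\in\s_\alpha\otimes R$ the operator $d\pi(x)$ is locally finite and $\pi(\exp x)=\exp d\pi(x)$. Consequently $\pi(g)\,d\pi(y)\,\pi(g)^{-1}=d\pi(\Ad(g)y)$ for all $g\in E$, $y\in\g$. By (\ref{equiv}) and Lemma \ref{tri} the maps $d\pi$ and $X$ agree on $F_\g$.
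\qed

\section{Integrability cannot be tested on generators}\label{First}
Let $\mathcal W$ be the Weyl algebra, with generators $p,q$ and relation $pq-qp=1$. Set $M:=M_3({\mathcal W})$, with matrix units $E_{ij}$, and let $\g$ be the Lie algebra $M/\C1$. It acts on $V:=M\otimes M$ by
\[
 x\,(a\otimes b):=xa\otimes b-a\otimes bx .
\]

\begin{Theorem} The Lie algebra $\g$ is simple. It is generated by finitely many elements which act nilpotently on $\g$ and on $V$. The module $V$ is not integrable. Hence Conjecture \ref{C1} is false.
\end{Theorem}

\Proof The matrices $E_{ij}$, $pE_{ij}$, $qE_{ij}$, $i\neq j$, have square zero. So their operators on $\g$ and on $V$ have cube zero. Because of $[aE_{ij},bE_{jk}]=abE_{ik}$ for distinct $i,j,k$, the Lie subalgebra of $M$ which they generate contains all $aE_{ij}$, $a\in\mathcal W$, $i\neq j$. It then contains
\[
 [aE_{ij},bE_{ji}]-[baE_{ij},E_{ji}]=(ab-ba)E_{ii}.
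\]
Since $\ad p$ is surjective on $\mathcal W$, this subalgebra is $M$. The same formulas show $M=[M,M]$. For a simple ring of characteristic zero, the derived Lie algebra modulo its intersection with the center is simple or zero, \cite{He}, Chapter 1. The ring $M$ is simple with center $\C1$, so $\g$ is simple.

The derivation $\ad q$ of $\mathcal W$ is locally nilpotent. Therefore the class of the matrix $q1$ lies in $F_\g$. The $m$-th power of its operator maps $1\otimes1$ to $(q\otimes1-1\otimes q)^m\in\C[q]\otimes\C[q]$. These vectors are linearly independent.
\qed

\end{document}
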